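\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rO}{\mathrm{O}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fp}{\mathfrak{p}}

\title{A Short Proof of the Integral Springer Theorem \\ for Quadratic Lattices over Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a Dedekind domain containing $1/2$, and let $M$ be a quadratic $R$-lattice spanning an isotropic space of dimension $\geq 3$. Hu, Liu and Xu showed that a lattice which embeds into $M$ after a base change of odd degree already embeds into $M$ over $R$. We give a short elementary proof. Its local part is one induction on the rank, which produces an embedding together with its spinor norm. Its global part is the Chinese remainder theorem, applied to Eichler transformations.
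\end{abstract}

\section{Introduction}

By a theorem of Springer \cite{Spr52}, one quadratic space embeds into another as soon as it does so over a field extension of odd degree. The study of integral analogues over number fields goes back to Earnest and Hsia \cite{EH77,EH78}. For indefinite lattices of rank $\geq 3$, the analogue was conjectured and partly proved by Xu \cite{X99}, and the proof was completed by He \cite{H23}. For definite lattices there are counterexamples \cite{DKKY24}.

Hu, Liu and Xu \cite{HLX24} treated an arbitrary Dedekind domain $R$ containing $1/2$. Let $F$ be its fraction field. A \emph{quadratic lattice} over $R$ is a finitely generated torsion-free module $M$ for which $F\otimes_RM$ carries a non-degenerate quadratic form, and an \emph{embedding} of lattices is a linear map preserving the forms. Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.2]{HLX24}}]\label{main}
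Let $R$ be a Dedekind domain with fraction field $F$ and with $2\in R^\times$. Let $E/F$ be a finite extension of odd degree, and $S$ the integral closure of $R$ in $E$. Let $M$, $N$ be quadratic $R$-lattices, with $F\otimes_RM$ isotropic of dimension $\geq 3$.

If $S\otimes_RN$ embeds into $S\otimes_RM$ over $S$, then $N$ embeds into $M$ over $R$.
\end{thm}

\begin{remark}
The residue fields of $R$ are arbitrary, $E/F$ may be inseparable, and $S$ need not be finite over $R$. Both conditions on $F\otimes_RM$ are needed \cite[Examples 5.10 and 5.11]{HLX24}.
\end{remark}

We keep the underlying idea of \cite{EH77,X99,H23,HLX24}, which is to take norms of spinor norms and then approximate. The main difficulty is local. In \cite{HLX24}, following Hsia, Shao and Xu \cite{HSX98}, the lattice $M$ is shrunk along a Jordan splitting until it has the same scale as $N$, and then a common summand is cancelled. Shrinking does not commute with base change, and this leads to a long case analysis involving the scales, the isotropy of the components and the ramification.

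We do not shrink $M$. We split off a norm generator $x$ of $N$ and pass to $M\cap x^\perp$, whether or not $x$ splits $M$. This step commutes with every base change. Its effect on spinor norms is measured by the values $Q(u)$, $u\in M$, which divide $Q(x)$ (Lemma \ref{move}), and these values obey a norm principle for a simple reason (Lemma \ref{values}). The local Springer theorem and the local norm principle then come out of the same induction. We need neither O'Meara's embedding criterion \cite{OM58} nor Kneser's computation of integral spinor norms \cite{Kn56}. Ad\`eles and spinor genera are not used, and the required case of strong approximation is proved directly.

Several ingredients have precedents. The passage to $M\cap x^\perp$ without a splitting occurs in one dyadic case of the proof of \cite[Theorem 2.1]{HSX98}; see the account in \cite[\S\;1]{Beli26}. Lemma \ref{move} adapts the proof of Witt's theorem by reflections, including the device of a preliminary reflection (cf. \cite{Kn72}); for lattices of equal scale, compare \cite[Lemma 3.4]{HLX24}. The dichotomy in Lemma \ref{values}, with Knebusch's theorem in the anisotropic case, is used for modular lattices in \cite[Theorem 3.10]{HLX24}. The material of \S\;\ref{global} is classical and is included for completeness. It goes back to Eichler \cite{Ei52}, and general strong approximation theorems over Dedekind domains are due to Harder \cite{Harder67} and Gille \cite{G09}.

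Section \ref{local} contains the local argument and \S\;\ref{global} the approximation argument. They are combined in \S\;\ref{final}.

\bigskip

\noindent{\bf Notation and terminology.} Fields have characteristic $\neq2$ and quadratic spaces are non-degenerate. For a quadratic space $(V,Q)$ over $F$, the bilinear form is normalized by $\langle x,x\rangle=Q(x)$. If $Q(u)\neq0$, then $\tau_u$ is the reflection $x\mapsto x-2\langle x,u\rangle Q(u)^{-1}u$. For a field extension $E/F$ we put $V_E=E\otimes_FV$. For a non-degenerate subspace $V'$ of $V$ we use the natural inclusions $\rO(V')\subseteq\rO(V)\subseteq\rO(V_E)$.

A lattice \emph{in} $V$ is a finitely generated $R$-submodule spanning a non-degenerate subspace, possibly zero. It is \emph{on} $V$ if it spans $V$. For a ring $R\subseteq S\subseteq E$, we identify $S\otimes_RM$ with the span $SM\subseteq V_E$.

It is convenient to record the determinant along with the spinor norm $\theta$. Put
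\[
G(F)=\{\pm1\}\times F^\times/(F^\times)^2,\qquad [d]=\big(-1,\,d(F^\times)^2\big)\quad\text{for } d\in F^\times .
\]
The group $G(F)$ has exponent $2$ and is generated by the elements $[d]$. If $[E:F]=n$, we define $\Nm_{E/F}\colon G(E)\to G(F)$ by $(\varepsilon,b)\mapsto(\varepsilon^n,\Nm_{E/F}b)$, using the field norm. Then $\Nm_{E/F}(g)=g^n$ for $g\in G(F)$.

We use the following classical theorems on quadratic spaces over fields.
\begin{itemize}
\item \emph{Cartan--Dieudonn\'e and the spinor norm} \cite[43:3 and \S\;55]{OM00}. Reflections generate $\rO(V)$, and there is a homomorphism $\Theta=(\det,\theta)\colon\rO(V)\to G(F)$ with $\Theta(\tau_u)=[Q(u)]$.
\item \emph{Witt} \cite[42:17]{OM00}. An isometry between non-degenerate subspaces of $V$ extends to an element of $\rO(V)$.
\item \emph{Springer} (\cite{Spr52}, \cite[Chapter VII, \S\;2]{Lam05}). An extension $E/F$ of odd degree preserves Witt indices. Hence, if $U_E$ embeds into $V_E$, then $U$ embeds into $V$: both conditions say that $V\perp(-U)$ has Witt index $\geq\dim U$.
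\item \emph{Knebusch} (\cite{K71}, \cite[Chapter VII, Theorem 5.1]{Lam05}). If $[E:F]=n$ and $b$ is a nonzero value of $V_E$, then $\Nm_{E/F}b$ is a product of $n$ nonzero values $d_i$ of $V$. In particular $\Nm_{E/F}[b]=[d_1]\cdots[d_n]$.
\end{itemize}

\section{Local embeddings with prescribed spinor norm}\label{local}

In this section $R$ is a complete discrete valuation ring with $2\in R^\times$. Its fraction field $F$ has normalized valuation $\ord$ and absolute value $|\cdot|$. For any extension $E/F$ of finite degree $n$, the absolute value extends by $|b|^n=|\Nm_{E/F}b|$. The valuation ring of $E$ is the integral closure of $R$, and is again a complete discrete valuation ring \cite[Chapter II, \S\;2]{Serre}. By Hensel's lemma,
\begin{equation}\label{hensel}
|c'-c|<|c|\quad\Longrightarrow\quad c'=\varepsilon^2c\ \text{ for some unit }\varepsilon .
\end{equation}

For finitely generated modules (or single vectors) $X$ and $Y$, write $|\langle X,Y\rangle|$ for the maximum of $|\langle x,y\rangle|$ over $x\in X$, $y\in Y$. Since $|2|=1$, a nonzero lattice $L$ contains a \emph{norm generator}, that is, a vector $x$ with $|Q(x)|=|\langle L,L\rangle|$. Orthogonal projection onto $x$ gives a splitting $L=Rx\perp L'$. In particular every lattice has an orthogonal basis.

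Let $M$ be a lattice on $V$. For $a\in F^\times$, let $G_a(M)$ be the subgroup of $G(F)$ generated by
\[
\big\{\,[Q(u)]\ \big|\ u\in M,\ |Q(u)|\geq|a|\,\big\}.
\]

\subsection{Values of a lattice under base change}

\begin{lemma}\label{values}
Let $a\in F^\times$, and let $E/F$ be an extension of degree $n$ with valuation ring $S$.
\begin{enumerate}
\item[(1)] If $n$ is odd and $a\in Q(SM)$, then $a\in Q(M)$.
\item[(2)] For any $n$, we have $\Nm_{E/F}\big(G_a(SM)\big)\subseteq G_a(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in Q(SM)$ with $|b|\geq|a|$. For (1) we take $b=a$, and for (2) we must show that $\Nm_{E/F}[b]\in G_a(M)$.

Choose an orthogonal basis $(e_i)$ of $M$, and let $L$ be spanned by those $e_i$ with $|Q(e_i)|\geq|b|$. In an expression $b=\sum s_i^2Q(e_i)$ with $s_i\in S$, the other basis vectors contribute terms of absolute value $<|b|$. So $b\in Q(SL)$, by \eqref{hensel} over $S$. Call $v\in L$ \emph{normalized} if one of its coordinates, say that of $e_k$, equals $1$. Every nonzero vector of $FL$ is a scalar multiple of a normalized one.

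\medskip
\noindent{\bf Case 1.} $FL$ is anisotropic.

A normalized $v$ then satisfies $|Q(v)|\geq|Q(e_k)|\geq|a|$. Indeed, if $|Q(v)|<|Q(e_k)|$, then $Q(e_k)-Q(v)=\varepsilon^2Q(e_k)$ by \eqref{hensel}, and changing the coordinate $1$ to $\varepsilon$ gives an isotropic vector. Thus every nonzero value $d$ of $FL$ has the form $t^2Q(v)$ with $t\in F^\times$, $v\in M$ and $|Q(v)|\geq|a|$. In particular $[d]\in G_a(M)$, and Knebusch's theorem gives (2). In the situation of (1), Springer's theorem shows that $a$ is a value of $FL$. Then $a=t^2Q(v)$ forces $|t|\leq1$, so $a\in Q(M)$.

\medskip
\noindent{\bf Case 2.} $FL$ is isotropic.

Take a normalized $v$ with $Q(v)=0$ and put $c=Q(e_k)$, so that $|a|\leq|b|\leq|c|$. Since $Q(e_k+tv)=(1+2t)c$, we have $cR\subseteq Q(M)$. This proves (1). Moreover, $\ord(\Nm_{E/F}b)$ lies between $n\ord c$ and $n\ord a$, so it is a sum of $n$ integers in the interval $[\ord c,\ord a]$. Hence $\Nm_{E/F}b=d_1\cdots d_n$ with $d_i\in F$ and $|a|\leq|d_i|\leq|c|$. Each $[d_i]$ lies in $G_a(M)$, which proves (2).
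\end{proof}

\subsection{Moving a sublattice by reflections}

The isometries in the next lemma keep $N$ inside $M$, but they need not preserve $M$.

\begin{lemma}\label{move}
Let $a\in F^\times$, and let $N\subseteq M$ be a sublattice with $|\langle N,N\rangle|\leq|a|$.
\begin{enumerate}
\item[(1)] For every $g\in G_a(M)$, there is $\mu\in\rO(V)$ with $\mu N\subseteq M$ and $\Theta(\mu)=g$.
\item[(2)] If $x\in N$ and $z\in M$ satisfy $Q(x)=Q(z)=a$, there is $\mu\in\rO(V)$ with $\mu N\subseteq M$, $\mu x=z$ and $\Theta(\mu)\in G_a(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis on $N$ passes to $\mu N$, so it suffices to treat a generator $g=[d]$, where $d=Q(z)$, $z\in M$ and $|d|\geq|a|$. Put
\[
P=N+Rz\subseteq M,\qquad m=|\langle P,P\rangle|=\max\big(|d|,\,|\langle z,N\rangle|\big).
\]
If $m=|d|$, then $\tau_zP\subseteq P$ and we take $\mu=\tau_z$. If $m>|d|$, choose any $y\in N$ with $|\langle y,z\rangle|=m$ and set
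\begin{equation}\label{defw}
w=y+\lambda z,\qquad \lambda=\frac{d-Q(y)}{2\langle y,z\rangle}.
\end{equation}
Then $|\lambda|\leq|d|/m<1$. It follows that $w\in P$, that $Q(w)=d(1+\lambda^2)\in d(R^\times)^2$, and that $|\langle w,N\rangle|\leq|d|=|Q(w)|$. Hence $\tau_wN\subseteq P$ and $\Theta(\tau_w)=[d]$, and we take $\mu=\tau_w$.

(2) Keep the notation $P$, $m$, now with $d=a$. It suffices to find $\tau\in\rO(V)$ such that
\begin{equation}\label{goal}
\tau N\subseteq P,\qquad \Theta(\tau)\in G_a(M),\qquad |a-\langle\tau x,z\rangle|=m .
\end{equation}
Indeed, $u=\tau x-z\in P$ then has $Q(u)=2(a-\langle\tau x,z\rangle)$ of absolute value $m\geq|a|$. So $\tau_uP\subseteq P$ and $\Theta(\tau_u)\in G_a(M)$. As $\tau_u(\tau x)=z$, we can take $\mu=\tau_u\tau$.

If $\tau=1$ does not satisfy \eqref{goal}, then $|a-\langle x,z\rangle|<m$, which we now assume. If $m=|a|$, then $|a+\langle x,z\rangle|=|2a|=m$. In this case $\tau=\tau_x$ works, since it preserves $N$ and sends $x$ to $-x$.

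If $m>|a|$, then $|\langle x,z\rangle|<m$. We may therefore add any element of $Rx$ to the vector $y$ in \eqref{defw}, and so arrange that $\langle x,y\rangle=a$. Then
\[
|\langle x,w\rangle|=|a+\lambda\langle x,z\rangle|=|a|,\qquad |\langle w,z\rangle|=|\langle y,z\rangle+\lambda a|=m .
\]
The first equality gives $\tau_wx=x-\varepsilon w$ with $\varepsilon\in R^\times$. By the second,
\[
|a-\langle\tau_wx,z\rangle|=|(a-\langle x,z\rangle)+\varepsilon\langle w,z\rangle|=m.
\]
We saw in (1) that $\tau_wN\subseteq P$ and $\Theta(\tau_w)=[a]$, so $\tau=\tau_w$ satisfies \eqref{goal}.
\end{proof}

\subsection{The local Springer theorem with spinor norms}

\begin{thm}\label{localthm}
Let $E_1,\dots,E_k$ be finite extensions of $F$, with valuation rings $S_1,\dots,S_k$, such that $\sum_j[E_j:F]$ is odd. Let $M$ be a lattice on $V$ and $N$ a lattice in $V$. Suppose that $\sigma_j\in\rO(V_{E_j})$ satisfies $\sigma_jN\subseteq S_jM$ for each $j$.

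Then there is $\rho\in\rO(V)$ such that
\[
\rho N\subseteq M\qquad\text{and}\qquad\Theta(\rho)=\prod_{j}\Nm_{E_j/F}\Theta(\sigma_j).
\]
\end{thm}

\begin{proof}
Denote the product by $\nu$. We use induction on the rank of $N$. If $N=0$, we only need $\nu\in\Theta(\rO(V))$. This follows from Knebusch's theorem, on writing each $\sigma_j$ as a product of reflections.

Otherwise write $N=Rx\perp N'$ with $x$ a norm generator, and put $a=Q(x)$. Some $[E_j:F]$ is odd, so $a\in Q(M)$ by Lemma \ref{values}\,(1). By Witt's theorem, $\gamma x\in M$ for some $\gamma\in\rO(V)$. Replacing $N$ and $\sigma_j$ by $\gamma N$ and $\sigma_j\gamma^{-1}$ multiplies $\nu$ by $\Theta(\gamma)$, because the total degree is odd. If $\rho$ solves the new problem, then $\rho\gamma$ solves the old one. So we may assume that $x\in M$.

Put $V'=x^\perp$ and $M'=M\cap V'$. As a module, $M=M'\oplus Rv$ for some $v\notin V'$, and hence $S_jM\cap V'_{E_j}=S_jM'$. Apply Lemma \ref{move}\,(2) over $S_j$ to the sublattice $\sigma_j(S_jN)\subseteq S_jM$ and the vectors $\sigma_jx$ and $x$. We obtain $\mu_j\in\rO(V_{E_j})$ with
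\[
\mu_j\sigma_jN\subseteq S_jM,\qquad\mu_j\sigma_jx=x,\qquad\Theta(\mu_j)\in G_a(S_jM).
\]
Thus $\mu_j\sigma_j$ lies in $\rO(V'_{E_j})$ and maps $N'$ into $S_jM'$. By induction there is $\rho'\in\rO(V')$ with $\rho'N'\subseteq M'$ and
\[
\Theta(\rho')=g\nu,\qquad\text{where}\quad g=\prod_j\Nm_{E_j/F}\Theta(\mu_j).
\]
Now $\rho'N=Rx\perp\rho'N'\subseteq M$, and $g\in G_a(M)$ by Lemma \ref{values}\,(2). Lemma \ref{move}\,(1), applied to $\rho'N$, gives $\mu\in\rO(V)$ with $\mu\rho'N\subseteq M$ and $\Theta(\mu)=g$. Take $\rho=\mu\rho'$.
\end{proof}

\begin{remark}
For $k=1$, Theorem \ref{localthm} yields the local Springer theorem \cite[Theorem 2.2]{HLX24}. For $N\subseteq M$ it yields the local norm principle \cite[Theorem 3.11]{HLX24} in every degree: if $[E_1:F]$ is even, add $E_2=F$ and $\sigma_2=1$.
\end{remark}

\section{Eichler transformations and global embeddings}\label{global}

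In this section $F$ is any field of characteristic $\neq2$, and $V$ is an isotropic space over $F$ of dimension $\geq3$. Splitting off a hyperbolic plane, we write
\[
V=F\oplus F\oplus W,\qquad Q(\alpha,\beta,w)=\alpha\beta+Q(w),\qquad W\neq0 .
\]
For $y\in W$, the \emph{Eichler transformations} $A_y,B_y\in\rO(V)$ are given by
\begin{align*}
A_y(\alpha,\beta,w)&=\big(\alpha-2\langle w,y\rangle-\beta Q(y),\ \beta,\ w+\beta y\big),\\
B_y(\alpha,\beta,w)&=\big(\alpha,\ \beta-2\langle w,y\rangle-\alpha Q(y),\ w+\alpha y\big).
\end{align*}
They satisfy $A_yA_{y'}=A_{y+y'}$ and $B_yB_{y'}=B_{y+y'}$.

\begin{lemma}[Eichler]\label{eichler}
The group $\Gamma$ generated by all $A_y$ and $B_y$ contains $\ker\Theta$.
\end{lemma}

\begin{proof}
For $c,t\in F^\times$, let $r_c$ be the reflection along $(1,c,0)$, and put $h_t(\alpha,\beta,w)=(t\alpha,\beta/t,w)$. One computes
\[
r_c(\alpha,\beta,w)=(-\beta/c,\,-c\alpha,\,w),\qquad r_cr_{c'}=h_{c'/c},\qquad r_cA_yr_c=B_{-cy}.
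\]
In particular $r_c$ normalizes $\Gamma$.

Every $u=(\alpha,\beta,w)$ with $Q(u)\neq0$ is moved into $F\oplus F\oplus0$ by some $\gamma\in\Gamma$. If $\beta\neq0$, take $\gamma=A_{-w/\beta}$. If $\beta=0$, then $w\neq0$, so for any $t\in F^\times$ there is $y$ with $A_yu=(t,0,w)$, and
\begin{equation}\label{anyt}
B_{-w/t}A_yu=(t,\,Q(u)/t,\,0).
\end{equation}
Therefore $\tau_u=\gamma^{-1}r_c\gamma\in\Gamma r_c$ for some $c\in Q(u)(F^\times)^2$. An element $\rho\in\ker\Theta$ is a product of an even number of reflections. So $\rho\in\Gamma r_{c_1}\cdots r_{c_{2l}}$ with $c_1\cdots c_{2l}$ a square, that is, $\rho\in\Gamma h_{t^2}$ for some $t$.

Finally, choose $u\in W$ with $c=Q(u)\neq0$. By \eqref{anyt}, $\tau_u\in\Gamma r_{c/t^2}$ for every $t\in F^\times$. Hence $\Gamma r_{c/t^2}=\Gamma r_c$, and $h_{t^2}=r_{c/t^2}r_c\in\Gamma$.
\end{proof}

Now let $F$ be the fraction field of a Dedekind domain $R$. For a nonzero prime ideal $\fp$, we write $R_\fp$, $F_\fp$, $V_\fp$, $M_\fp$ and so on for the completions.

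\begin{prop}\label{approx}
Let $M$ be a lattice on $V$ and $N$ a lattice in $V$. Suppose that for every $\fp$ there is $\rho_\fp\in\rO(V_\fp)$ with $\rho_\fp N\subseteq M_\fp$ and $\Theta(\rho_\fp)=1$.

Then $\rho N\subseteq M$ for some $\rho\in\rO(V)$.
\end{prop}

\begin{proof}
Choose a free lattice $K$ on $W$ with $\langle K,K\rangle\subseteq R$. There is a finite set $T$ of primes such that $N\subseteq M_\fp=R_\fp\oplus R_\fp\oplus K_\fp$ for all $\fp\notin T$. For $\fp\in T$, Lemma \ref{eichler} over $F_\fp$ gives
\[
\rho_\fp=A_{y_{1,\fp}}B_{y_{2,\fp}}\cdots A_{y_{2l-1,\fp}}B_{y_{2l,\fp}}\qquad\text{with } y_{i,\fp}\in W_\fp .
\]
Since $A_0=B_0=1$, we may use the same $l$ for all $\fp\in T$. Apply the Chinese remainder theorem, in the form of the approximation lemma \cite[Chapter I, \S\;3]{Serre}, to coordinates in a basis of $K$. It provides $y_i\in W$ which lie in $K_\fp$ for all $\fp\notin T$ and are as close as we wish to $y_{i,\fp}$ for all $\fp\in T$. Put $\rho=A_{y_1}B_{y_2}\cdots A_{y_{2l-1}}B_{y_{2l}}$.

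For $\fp\notin T$ each factor preserves $M_\fp$, so $\rho N\subseteq M_\fp$. For $\fp\in T$ the same inclusion holds once the approximation is close enough, because $\rho$ depends continuously on the $y_i$, $N$ is finitely generated and $M_\fp$ is open. Hence $\rho N\subseteq M$.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V=F\otimes_RM$. By Springer's theorem we may regard $N$ as a lattice in $V$. By Witt's theorem the given embedding extends to some $\sigma\in\rO(V_E)$, so that $\sigma N\subseteq SM$. The isotropic space $V$ represents every element of $F^\times$, so $\Theta\colon\rO(V)\to G(F)$ is surjective. Choose $\gamma\in\rO(V)$ with $\Theta(\gamma)=\Nm_{E/F}\Theta(\sigma)$, and replace $N$ and $\sigma$ by $\gamma N$ and $\sigma\gamma^{-1}$. As $[E:F]$ is odd, we now have
\[
\Nm_{E/F}\Theta(\sigma)=1.
\]

Fix a prime $\fp$, and take a composition series of the algebra $F_\fp\otimes_FE$ as a module over itself. Its factors $E_1,\dots,E_k$ are residue fields of this algebra, possibly repeated. So each $E_j$ is a finite extension of $F_\fp$, equipped with an $F$-embedding $\iota_j\colon E\to E_j$. Computing dimensions and determinants along the series gives
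\[
\sum_j[E_j:F_\fp]=[E:F],\qquad\prod_j\Nm_{E_j/F_\fp}(\iota_jb)=\Nm_{E/F}b\quad\text{for } b\in E .
\]
Since $S$ is integral over $R$, the map $\iota_j$ sends $S$ into the valuation ring $S_j$ of $E_j$. The base change $\sigma_j$ of $\sigma$ along $\iota_j$ therefore satisfies $\sigma_jN_\fp\subseteq S_jM_\fp$. By the two formulas above, the total degree is odd, and $\prod_j\Nm_{E_j/F_\fp}\Theta(\sigma_j)$ is the image of $\Nm_{E/F}\Theta(\sigma)=1$ in $G(F_\fp)$.

Theorem \ref{localthm} now gives $\rho_\fp\in\rO(V_\fp)$ with $\rho_\fp N_\fp\subseteq M_\fp$ and $\Theta(\rho_\fp)=1$. This holds for every $\fp$, so $N$ embeds into $M$ by Proposition \ref{approx}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beli26}
{\sc C.~N. Beli}, {\em Relative integral spinor norm groups over dyadic local fields}, arXiv:2603.01671 (2026).

\bibitem{DKKY24}
{\sc N.~Daans, V.~Kala, J.~Kr\'asensk\'y, and P.~Yatsyna}, {\em Failures of integral Springer's theorem}, arXiv:2404.12844 (2024).

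\bibitem{EH77}
{\sc A.~G. Earnest and J.~S. Hsia}, {\em Spinor genera under field extensions. I}, Acta Arith., 32 (1977), pp.~115--128.

\bibitem{EH78}
{\sc A.~G. Earnest and J.~S. Hsia}, {\em Spinor genera under field extensions. II. $2$ unramified in the bottom field}, Amer. J. Math., 100 (1978), pp.~523--538.

\bibitem{Ei52}
{\sc M.~Eichler}, {\em Quadratische Formen und orthogonale Gruppen}, Grundlehren der mathematischen Wissenschaften 63, Springer-Verlag, Berlin, 1952.

\bibitem{G09}
{\sc P.~Gille}, {\em Le probl\`eme de Kneser-Tits}, S\'eminaire Bourbaki 2007/2008, Exp.~983, Soci\'et\'e Math\'ematique de France, 2009, pp.~39--81.

\bibitem{Harder67}
{\sc G.~Harder}, {\em Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math., 4 (1967), pp.~165--191.

\bibitem{H23}
{\sc Z.~He}, {\em Arithmetic Springer theorem and $n$-universality under field extensions}, arXiv:2312.09560 (2023).

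\bibitem{HSX98}
{\sc J.~S. Hsia, Y.~Y. Shao, and F.~Xu}, {\em Representations of indefinite quadratic forms}, J. Reine Angew. Math., 494 (1998), pp.~129--140.

\bibitem{HLX24}
{\sc Y.~Hu, J.~Liu, and F.~Xu}, {\em Integral Springer theorem for quadratic lattices under base change of odd degree}, arXiv:2410.10311 (2024).

\bibitem{K71}
{\sc M.~Knebusch}, {\em Ein Satz \"uber die Werte von quadratischen Formen \"uber K\"orpern}, Invent. Math., 12 (1971), pp.~300--303.

\bibitem{Kn56}
{\sc M.~Kneser}, {\em Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Ver\"anderlichen}, Arch. Math. (Basel), 7 (1956), pp.~323--332.

\bibitem{Kn72}
{\sc M.~Kneser}, {\em Witts Satz f\"ur quadratische Formen \"uber lokalen Ringen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), pp.~195--203.

\bibitem{Lam05}
{\sc T.~Y. Lam}, {\em Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, American Mathematical Society, Providence, RI, 2005.

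\bibitem{OM58}
{\sc O.~T. O'Meara}, {\em The integral representations of quadratic forms over local fields}, Amer. J. Math., 80 (1958), pp.~843--878.

\bibitem{OM00}
{\sc O.~T. O'Meara}, {\em Introduction to quadratic forms}, Classics in Mathematics, Springer-Verlag, Berlin, 2000.

\bibitem{Serre}
{\sc J.-P. Serre}, {\em Local fields}, Graduate Texts in Mathematics 67, Springer-Verlag, New York, 1979.

\bibitem{Spr52}
{\sc T.~A. Springer}, {\em Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris, 234 (1952), pp.~1517--1519.

\bibitem{X99}
{\sc F.~Xu}, {\em Arithmetic Springer theorem on quadratic forms under field extensions of odd degree}, in Integral quadratic forms and lattices (Seoul, 1998), Contemp. Math. 249, American Mathematical Society, Providence, RI, 1999, pp.~175--197.

\end{thebibliography}

\end{document}
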